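\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}

\title{Tight Upper Bounds on the Redundancy of $D$-ary Huffman Codes with Several Known Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest possible redundancy of a $D$-ary Huffman code when $k$ symbol probabilities of unspecified rank are known. Mohajer, Pakzad and Kakhbod determined it for $D=2$ and $k=1$. We give a closed form for $k=1$ and every $D\geq3$, and find exactly the values of $k$ for which the same form remains valid.

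For arbitrary $D$ and $k$, we express the tight bound as a maximum over finitely many sources with $O(D^3k^2)$ symbols, however small the known probabilities are. A construction based on Pascal's triangle shows that the order $k^2$ is best possible for binary codes.
\end{abstract}

\begin{IEEEkeywords}
Huffman code, redundancy, $D$-ary codes, extremal sources.
\end{IEEEkeywords}

\section{Introduction}
Let a memoryless source have the multiset of positive probabilities $\W=\{w_1,\dots,w_N\}$, and let it be encoded by a prefix-free code over $D\geq2$ letters. Huffman's algorithm \cite{Huffman} produces a code of the least average length,
\[
\cL(\W):=\min\Big\{\sum_i w_il_i:\ l_i\in\mathbb{N},\ \sum_iD^{-l_i}\leq1\Big\}.
\]
Its \emph{redundancy} is $\cR(\W):=\cL(\W)-\cH(\W)$, where $\cH(\W):=-\sum_iw_i\log w_i$ is the entropy. Throughout, $\log$ has base $D$.

The redundancy lies between $0$ and $1$, and much work has gone into narrowing this range for partly known sources. For binary codes, upper bounds in terms of the largest probability were found by Gallager \cite{Gallager}, Johnsen \cite{Johnsen}, Capocelli and De Santis \cite{CD89}, and Manstetten \cite{Manstetten}. Bounds in terms of the smallest probabilities appear in \cite{CD91,Yeung}. For $D$-ary codes, bounds in terms of the largest probability are given in \cite{Gallager,CDary,Manstetten}. Those of \cite{Manstetten} are tight when that probability is at least $1/2$.

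Ye and Yeung \cite{YY} asked what can be said from one probability $p$ whose rank is unknown. Mohajer, Pakzad and Kakhbod \cite{MPK} proved their conjecture that the tight upper bound for binary codes is
\begin{equation}\label{eq:MPK}
1+\min\{p,1-p\}-\cH(p,1-p).
\end{equation}
They also found the tight lower bound for every $D$, but their upper bound is for $D=2$ only. Blanes \emph{et al.} \cite{Blanes} later treated the binary \emph{lower} bound with several known probabilities. They reduced it to a finite search, over alphabets whose size is bounded in terms of the smallest known probability.

Here we treat the upper bound for every $D$ and any number $k$ of known probabilities. We obtain a closed form whenever $k$ is below an exact threshold, which is about $D-D/(e\ln D)$. This includes the problem of Ye and Yeung for all $D\geq3$. For general $k$, we show that the tight bound is a finite maximum whose size depends on $k$ and $D$ alone. For binary codes, the number of symbols that an extremal source needs is $\Theta(k^2)$ in the worst case.

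Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the results. The closed form is proved in Section~\ref{sec:up} and the general bound in Section~\ref{sec:ext}. Section~\ref{sec:low} constructs the large extremal sources, and Section~\ref{sec:con} concludes. Two technical lemmas are proved in the appendices.

\section{Notations and Preliminaries}\label{sec:not}
\begin{definition}
Let $\P=\{p_1,\dots,p_k\}$ be a multiset of $k\geq1$ positive numbers with $r:=1-\sum_jp_j>0$. A \emph{completion} of $\P$ is a finite source $\W=\P\uplus\bQ$. The symbols of $\P$ are \emph{known} and those of $\bQ$ are \emph{free}. We write $R_{\max,D}(\P)$ for the supremum of $\cR(\W)$ over all completions.
\end{definition}

For a multiset or vector $y$ of nonnegative weights, $\#y$ is the number of entries and $\|y\|$ is their sum. We put $\cH(y):=\sum_jy_j\log(\|y\|/y_j)$, with zero entries contributing $0$.

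Let $\cL^+(\W)$ be defined as $\cL(\W)$, but with the strict inequality $\sum_iD^{-l_i}<1$, and put $\cR^+:=\cL^+-\cH$. Thus $\cR^+(\W)$ is the redundancy after one or more symbols of probability zero have been added. For a fixed number of nonnegative weights, $\cL$ is a minimum of finitely many linear functions, so $\cR$ and $\cR^+$ are continuous. We have $\cR\leq\cR^+$. Conversely, splitting a weight $\epsilon\to0$ off a free symbol of $\W$ gives completions whose redundancies tend to $\cR^+(\W)$. Hence
\begin{equation}\label{eq:sup}
R_{\max,D}(\P)=\sup\{\cR^+(\W):\ \W\text{ is a completion of }\P\}.
\end{equation}
In this notation, \eqref{eq:MPK} is $\cR^+(p,1-p)$.

\begin{definition}
Consider a full $D$-ary tree with nonnegative weights, each intermediate node weighing the sum of its children. The $D$ children of a node form a \emph{group}. The tree is \emph{ordered} if its groups are listed as $G_1,\dots,G_n$, each after the group containing its parent, in such a way that
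\[
t_1\geq b_1\geq t_2\geq b_2\geq\dots\geq t_n\geq b_n,\qquad t_i:=\max G_i,\quad b_i:=\min G_i .
\]
\end{definition}

The ordered trees are exactly the Huffman trees, since the condition says that Huffman's algorithm may merge $G_n,\dots,G_1$ in turn. This is Gallager's sibling property \cite{Gallager}. The average length of the tree is $\sum_i\|G_i\|$, and the entropy of its leaves is $\sum_i\cH(G_i)$. So if the positive leaves of an ordered tree form $\W$, then
\begin{equation}\label{eq:local}
\cR^+(\W)\geq\sum_{i=1}^n\psi(G_i),\qquad\psi(G):=\|G\|-\cH(G)\geq0,
\end{equation}
with equality in the first inequality if some leaf has weight zero. This is the decomposition into local redundancies used in \cite{Gallager,Yeung,MPK}.

Define
\[
\mu_D:=\max_{m\in\{1,2,\dots\}}m\log\frac Dm .
\]
We have $\mu_2=\mu_3=1$ and $1\leq\mu_D\leq D/(e\ln D)$. In particular $\mu_D\leq D/2$. The next lemma is a form of Gallager's telescoping estimate. In it, $\mathbf 1_m$ is the vector with $m$ ones followed by zeros.

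\begin{lemma}\label{lem:sub}
Let $F$ be a linear function minus $\cH$. If $y_1\geq\dots\geq y_s\geq y_{s+1}:=0$, then
\[
F(y)\leq\sum_{m=1}^s(y_m-y_{m+1})F(\mathbf 1_m).
\]
Consequently, groups merged by Huffman's algorithm satisfy
\begin{equation}\label{eq:tail}
\psi(G_i)\leq\mu_D(t_i-b_i),\qquad\rho_i:=\sum_{j>i}\psi(G_j)\leq\mu_Db_i .
\end{equation}
\end{lemma}

\begin{IEEEproof}
$F$ is convex and homogeneous of degree one, and $y=\sum_m(y_m-y_{m+1})\mathbf 1_m$. This proves the first claim. For $F=\psi$ we have $\psi(\mathbf 1_m)=m\log(D/m)$, which is at most $\mu_D$ and vanishes at $m=D$. This bounds $\psi(G_i)$, and summing bounds $\rho_i$.
\end{IEEEproof}

\section{Main Results}\label{sec:main}
Our first theorem gives a closed form together with its exact range of validity.

\begin{theorem}[Closed-Form Tight Upper Bound]\label{th:closed}
Let $D\geq2$ and $k\geq1$. The identity
\begin{equation}\label{eq:closed}
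R_{\max,D}(\P)=1-\cH(p_1,\dots,p_k,r)
\end{equation}
holds for every $\P$ with $k$ members if and only if $k\leq D-1-\mu_D$.
\end{theorem}

Since $\mu_D\leq D-2$ for $D\geq3$, we obtain the $D$-ary counterpart of \eqref{eq:MPK}. When $p\geq1/2$ the known symbol is a most likely one, which is the case treated in \cite{Manstetten}.

\begin{corollary}
Let $D\geq3$ and $0<p<1$. If some symbol of a source has probability $p$, then its $D$-ary Huffman code has redundancy at most $1-\cH(p,1-p)$. The bound is tight for every $p$.
\end{corollary}

In both \eqref{eq:MPK} and \eqref{eq:closed}, one free symbol attains the supremum in \eqref{eq:sup}. This fails in general. For $D=2$ and $\P=\{\frac15,\frac15\}$, the choice $\bQ=\{\frac35\}$ gives $\cR^+\simeq0.229$, whereas $\bQ=\{\frac25,\frac15\}$ gives $\cR^+\simeq0.278$. The next theorem covers all cases.

\begin{theorem}[Tight Upper Bound for Any Known Probabilities]\label{th:gen}
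Let $D\geq2$ and $k\geq1$. For every $\P$ with $k$ members, the supremum in \eqref{eq:sup} is attained by a completion with at most $90D^3(k+2)^2$ symbols. Moreover, one can compute from $k$ and $D$ a finite set $\mathcal A_{k,D}$ of vector-valued affine maps with rational coefficients such that, for all such $\P$,
\begin{equation}\label{eq:finite}
R_{\max,D}(\P)=\max_{A}\ \cR^+\big(\P\uplus A(p_1,\dots,p_k)\big).
\end{equation}
The maximum is over those $A\in\mathcal A_{k,D}$ that give a completion of $\P$.
\end{theorem}

The quadratic growth in $k$ cannot be avoided.

\begin{theorem}[Lower Bound on the Size of Extremal Sources]\label{th:size}
Let $D=2$, $k\geq14$ and $d=\lfloor(k-5)/3\rfloor$. There is a multiset $\P$ with $k$ members for which every completion attaining the supremum in \eqref{eq:sup} has at least $\binom d2-2$ free symbols.
\end{theorem}

\section{Upper Bound in Closed Form}\label{sec:up}
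The idea is to give each known symbol a one-letter codeword and to build a Huffman forest for the free symbols on the remaining letters.

\begin{IEEEproof}[Proof of Theorem~\ref{th:closed}]
Put $a=D-1-k$, and suppose first that $a\geq\mu_D$. The source $\P\uplus\{r\}$ has fewer than $D$ symbols, so its value of $\cR^+$ is the right side of \eqref{eq:closed}. Every completion $\W=\P\uplus\bQ$ satisfies $\cH(\W)=\cH(p_1,\dots,p_k,r)+\cH(\bQ)$. By \eqref{eq:sup}, it remains to show that
\begin{equation}\label{eq:goal}
\cL^+(\W)\leq1+\cH(\bQ).
\end{equation}

If $\#\bQ\leq a$, then $\cL^+(\W)=1$. Otherwise, add between $1$ and $D-1$ zeros to $\bQ$ so that its size is congruent to $a+1$ modulo $D-1$. Run Huffman's algorithm on it until $a+1$ nodes remain. Let $G_n,\dots,G_1$ be the groups merged, where $n\geq1$. The remaining nodes are the parent of $G_1$ and $a$ nodes of weight at least $t_1$. Make them and the $k$ known symbols the children of a root. This tree has a zero leaf and average length $1+\sum_i\|G_i\|$.

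Let $y_1\geq\dots\geq y_{a+D}$ be the weights of those $a$ nodes followed by the weights in $G_1$. Then $\cH(\bQ)=\cH(y)+\sum_{i\geq2}\cH(G_i)$. By \eqref{eq:tail},
\[
\sum_i\|G_i\|-\cH(\bQ)=\|G_1\|+\rho_1-\cH(y)\leq F(y):=\sum_{j>a}y_j+\mu_Dy_{a+D}-\cH(y).
\]
For $m<a+D$ we have $F(\mathbf 1_m)=\max\{m-a,0\}-m\log m\leq0$, because $m-m\log m\leq\mu_D\leq a$. Also,
\[
F(\mathbf 1_{a+D})=D+\mu_D-(a+D)\log(a+D)\leq\mu_D-a\leq0 .
\]
Lemma~\ref{lem:sub} gives $F(y)\leq0$, which proves \eqref{eq:goal}.

Now suppose that $a<\mu_D$, and choose $m$ with $m-m\log m>a$. Let $\W$ be uniform on $k+m$ symbols, of which $k$ are known. A code with Kraft sum below $1$ has at most $D-1$ words of length one, so $\cL^+(\W)\geq1+(m-a)/(k+m)$. Since $\cH(\bQ)=m\log m/(k+m)$, inequality \eqref{eq:goal} fails, and so does \eqref{eq:closed}.
\end{IEEEproof}

\begin{remark}
For $D=3,4,8,16,256$, the largest $k$ allowed by Theorem~\ref{th:closed} is $1,2,5,12,238$, respectively.
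\end{remark}

\section{Extension to Any Number of Known Probabilities}\label{sec:ext}
Fix $M>k$. By continuity and compactness, $\cR^+$ has a maximum over the completions with at most $M$ symbols. Throughout this section, $\W$ is a maximizer with as few symbols as possible. We show that its tree has width $O(k)$, and that its weights occupy $O(k)$ scales.

Add $z\in\{1,\dots,D-1\}$ zeros to $\W$ so that the number of leaves is congruent to $1$ modulo $D-1$. Let $G_1,\dots,G_n$ be the groups of a Huffman tree. All the zeros lie in $G_n$, and $b_i>0$ for $i<n$. Let $V$ be the set of distinct positive node weights. Let $\Sigma\subseteq V$ be the set of weights of intermediate nodes, the root included. For $1\leq i<n$, let $\omega_i$ be the number of groups $G_j$ with $j>i$ whose parent lies in one of $G_1,\dots,G_i$.

\begin{lemma}\label{lem:struct}
The tree has the following properties.
\begin{enumerate}
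\item[(a)] At most $D-1$ free symbols have any given weight.
\item[(b)] $\#(V\setminus\Sigma)\leq k+1$.
\item[(c)] $\omega_i\leq k+2$ for all $i$.
\item[(d)] At most $D(k+2)-3$ groups contain three or more distinct weights.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Merging $D$ free symbols of weight $x$ into one lowers $\cH$ by $Dx$ and lowers $\cL^+$ by at most $Dx$. This would give a maximizer with fewer symbols.

(b) We use the standard fact that a strictly convex function has no interior maximum. Introduce an unknown $Y_v$ for each $v\in V$, put $Y_0=0$, and consider the system
\begin{equation}\label{eq:system}
Y_{\|G_i\|}=\sum_{g\in G_i}Y_g\quad(1\leq i\leq n),\qquad Y_{p_j}=p_j\quad(1\leq j\leq k),\qquad Y_1=1 .
\end{equation}
In an ordered tree, groups with the same sum have the same entries. So there are at most $\#\Sigma+k+1$ distinct equations, and it suffices to show that $Y_v=v$ is the only solution.

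If it is not, a line of solutions passes through it. Near this point the weights keep their order and stay positive. They therefore define ordered trees of the same shape, for completions of $\P$ with the same number of symbols. Along the line $\cL^+$ is locally affine, and $-\cH$ is strictly convex because some leaf weight varies. This contradicts maximality.

(c) The groups after $G_i$ have $D(n-i)$ members. Of these, $n-i-\omega_i$ are intermediate nodes, $z$ are zeros, and at most $k$ are known. So the number $F_i$ of free leaves among them satisfies
\begin{equation}\label{eq:count}
F_i\geq(D-1)(n-i-1)+\omega_i-k .
\end{equation}
The weight of each of these leaves is $b_i$, or lies in $V\setminus\Sigma$, or is the weight of one of the $n-i-\omega_i$ intermediate nodes. By (a) and (b), $F_i\leq(D-1)(n-i-\omega_i+k+2)$. Comparing the two bounds gives $D\omega_i\leq Dk+3(D-1)$, so $\omega_i\leq k+2$.

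(d) Let $f_v\leq D-1$ be the number of free leaves of weight $v$. There are $(D-1)n+1-z-k$ free leaves, and $\#V\leq n+k+1$. Hence
\[
\sum_{v\in V}(D-1-f_v)\leq D(k+2)-3 .
\]
A weight $v$ of $G_i$ with $b_i<v<t_i$ occurs in no other group, so $f_v\leq D-2$. Each such weight contributes at least $1$ to the sum.
\end{IEEEproof}

We next compare the redundancy of a group with what can be gained by cutting the tree off just after it. Given a group $G$ with largest weight $t$ and smallest weight $b$, let $G'$ be the group with the same sum that has as many entries equal to $t$ as possible and at most one other nonzero entry. Put
\[
\gamma(G):=\max\{b,\ \psi(G')-\psi(G)\}.
\]
By Lemma~\ref{lem:sub}, $\gamma(G)\leq\mu_Dt$. The following inequality is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
If $G$ has at most two distinct weights and $0<b\leq t\leq Db$, then
\[
\psi(G)\leq\frac{11}{12}\cdot\frac{t-b}{b}\,\gamma(G).
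\]
\end{lemma}

Call an index $i$ \emph{good} if $2\leq i\leq n-k-1$, the group $G_i$ contains no known symbol, and $G_i$ satisfies the hypotheses of Lemma~\ref{lem:local}. Call the other indices \emph{bad}.

If $i<n$ and $t_i>Db_i$, then $t_i\notin\Sigma$, since $\|G_j\|<t_i$ for $j>i$ and $\|G_j\|>t_i$ for $j\leq i$. Different such indices have different $t_i$, so there are at most $k+1$ of them. The number $\beta$ of bad indices therefore satisfies
\begin{equation}\label{eq:bad}
\beta\leq(k+2)+k+\big(D(k+2)-3\big)+(k+1)\leq3D(k+1).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $i$ be good, let $\P_i$ consist of the known symbols in the groups after $G_i$, and put $E_i:=\sum_{p\in\P_i}p\log(et_i/p)$. Then $\gamma(G_i)\leq\rho_i+DE_i$.
\end{lemma}

\begin{IEEEproof}
Put $s=\|\P_i\|$. Every $p\in\P_i$ is at most $t_i$, so $E_i\geq s/\ln D$. If $s\geq t_i$, then $\gamma(G_i)\leq\mu_Dt_i\leq DE_i$. Assume that $s<t_i$.

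Delete the groups after $G_i$, so that $\omega_i$ intermediate nodes become leaves. Then do the better of two things: replace $G_i$ by $G_i'$, or give a member of $G_i$ of weight $b_i$ the children $(b_i,0,\dots,0)$. Either way the tree is ordered. By \eqref{eq:local}, its positive leaves form a source $\W'$ with
\[
\cR^+(\W')\geq\cR^+(\W)-\rho_i+\gamma(G_i).
\]

The source $\W'$ contains the known symbols outside $\P_i$, and in addition a symbol of weight $t_i$. Split that symbol into $\P_i$ and $t_i-s$, to obtain a completion $\W''$ of $\P$. Splitting cannot lower $\cL^+$, because the unsplit symbol can use the shortest codeword of its parts. It raises the entropy by
\[
(t_i-s)\log\frac{t_i}{t_i-s}+\sum_{p\in\P_i}p\log\frac{t_i}p\leq E_i .
\]
Since $n-i-1\geq k$, inequality \eqref{eq:count} gives $F_i\geq\omega_i$, and so $\#\W''\leq\#\W$. Hence $\cR^+(\W'')\leq\cR^+(\W)$, which gives $\gamma(G_i)\leq\rho_i+E_i$.
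\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:gen}]
Put $x_i=1-b_i/b_{i-1}\in[0,1]$ for $2\leq i\leq n$, and $\lambda_i=\rho_i/b_i\in[0,\mu_D]$ for $i<n$. For good $i$, Lemma~\ref{lem:local} and $t_i\leq b_{i-1}$ give
\[
\lambda_{i-1}=\frac{\rho_i+\psi(G_i)}{b_{i-1}}\leq(1-x_i)\lambda_i+\frac{11}{12}\,x_i\frac{\gamma(G_i)}{b_i}.
\]
By Lemma~\ref{lem:cut} and $\gamma(G_i)\geq b_i$, it follows that
\begin{equation}\label{eq:step}
\frac{x_i}{12}\leq\lambda_i-\lambda_{i-1}+D\,\frac{x_iE_i}{b_i}.
\end{equation}

We sum \eqref{eq:step} over the good indices. They form at most $\beta$ runs of consecutive indices, and on each run the differences $\lambda_i-\lambda_{i-1}$ add up to at most $\mu_D$. For the last term, fix a known $p$ and put $y_i=p/b_i$. If $i$ is good and $p\in\P_i$, then $y_{i-1}\leq y_i\leq1$, and $p$ contributes at most $(y_i-y_{i-1})\log(eD/y_i)$ to $x_iE_i/b_i$. The intervals $(y_{i-1},y_i]$ are disjoint, so the total contribution of $p$ is at most
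\[
\int_0^1\log\frac{eD}{y}\,dy=1+\frac2{\ln D}<4 .
\]
Using $x_i\leq1$ at bad indices, together with \eqref{eq:bad} and $\mu_D\leq D/2$, we obtain
\begin{equation}\label{eq:sumx}
\sum_{i=2}^nx_i\leq\beta+12(\mu_D\beta+4Dk)\leq44D^2(k+1).
\end{equation}

On the other hand, let $1\leq i\leq n-k-3$. By Lemma~\ref{lem:struct}(c), one of $G_{i+1},\dots,G_{i+k+3}$ has its parent in a group after $G_i$. The weight of this parent is at least $Db_{i+k+3}$ and at most $b_i$. Thus
\[
\sum_{j=i+1}^{i+k+3}x_j\geq1-\prod_{j=i+1}^{i+k+3}(1-x_j)=1-\frac{b_{i+k+3}}{b_i}\geq\frac12 .
\]
With \eqref{eq:sumx}, this gives $n\leq(k+3)\big(88D^2(k+1)+1\big)$. Hence $\#\W\leq(D-1)n\leq90D^3(k+2)^2$. The bound does not depend on $M$, which proves the first claim.

The weights of $\W$ are given by the unique solution of \eqref{eq:system}, and hence by a nonsingular square subsystem. Its size is bounded in terms of $k$ and $D$, its coefficients are integers of absolute value at most $D$, and its right sides are among $0,1,p_1,\dots,p_k$. List all such systems and solve them with the $p_j$ as indeterminates. Let $\mathcal A_{k,D}$ consist of all tuples of at most $90D^3(k+2)^2$ coordinates of such a solution, with repetition allowed. Then $\W$ is one of the completions in \eqref{eq:finite}, and \eqref{eq:sup} finishes the proof.
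\end{IEEEproof}

\section{Lower Bound on the Size of Extremal Sources}\label{sec:low}
In this section $D=2$ and $d\geq3$. Since $\cR^+$ is homogeneous, we leave the weights unnormalized.

Given integers $0=a_0<a_1<\dots<a_d$, form a triangle by Pascal's rule:
\[
v^0_j=a_j,\qquad v_j^{h+1}=v_j^h+v_{j+1}^h\quad(0\leq j<d-h).
\]
Each row is increasing. Let $u_h=v^h_{d-h}$ be the last entry of row $h$. Put $c_h=0$ for $h<d$, and $c_d=u_d$.

An \emph{item} $(h,B)$, with $h\geq0$ an integer, is a symbol of weight $2^h+\epsilon B$, where $\epsilon>0$ is small. It has \emph{level} $h$, \emph{size} $2^h$ and \emph{offset} $B$. The size and offset of a multiset of items are the corresponding sums. The items $(0,a_0),\dots,(0,a_d)$ form the \emph{base}. Let $\X^*$ consist of the base and the $\binom d2$ \emph{interior} items $(h,v_j^h)$ with $0<j<d-h$. For a multiset $\X$ of items, put
\[
\Theta(\X):=\sum_{(h,B)\in\X}2^{-h}B^2 .
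\]
The following lemma is proved in Appendix~\ref{app:pascal}.

\begin{lemma}\label{lem:pascal}
The integers $a_j$ can be chosen so that the following holds. Let $\X$ be a multiset of items of size $2^d$ that contains the base. Suppose that, for $0\leq h\leq d$, every sub-multiset of size $2^h$ has offset in $[c_h,u_h]$. If $\Theta(\X)\geq\Theta(\X^*)$, then $\X$ has at least $\binom d2$ items besides the base.
\end{lemma}

We now add $O(d)$ known symbols that enforce these constraints at first order in $\epsilon$. The quantity $\Theta$ then appears as the second-order term of the redundancy.

\begin{IEEEproof}[Proof of Theorem~\ref{th:size}]
Take the $a_j$ from Lemma~\ref{lem:pascal}. Let $\bC$ consist of the items $(h,c_h)$, $0\leq h\leq d$, and an extra copy of $(0,0)$. Let $\bU$ consist of the items $(h,u_h)$, $0\leq h\leq d$, and an extra copy of $(0,u_0)$. Put $\W^*=\bC\uplus\X^*\uplus\bU$, and declare $\bC$, $\bU$ and the base to be known. These are $3d+5$ symbols.

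We claim that, for small $\epsilon$, every completion $\W$ with $\|\W\|=\|\W^*\|$ and $\cR^+(\W)\geq\cR^+(\W^*)$ has at least $\binom d2$ free symbols. The theorem follows by also declaring $k-3d-5\leq2$ interior items to be known, and normalizing.

For a fixed total weight, $\cR^+$ differs by a constant from
\[
J(\W):=\min\Big\{\sum_iw_i(l_i-d-2+\log w_i):\ \sum_i2^{-l_i}<1\Big\}.
\]
Call an item of level $h$ and weight $w$ \emph{short} if it receives length $d+2-h$, and \emph{long} if it receives length $d+3-h$. A short item contributes $\phi:=w\log(2^{-h}w)$ to the sum, and a long item contributes $\phi+w$.

\emph{Step 1: the value at $\W^*$.} Huffman's algorithm first merges an added zero with the extra item $(0,0)$, which has weight $1$. Then, at each level $h<d$, it can merge the following pairs of offsets in turn:
\[
(0,0),\quad(v_0^h,v_1^h),\quad(v_1^h,v_2^h),\quad\dots,\quad(v^h_{d-h-1},v^h_{d-h}),\quad(u_h,u_h').
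\]
The first pair comes from $\bC$, the last from $\bU$, and the others from $\X^*$. Here $u_0'=u_0$ and $u'_{h+1}=u'_h+u_h$, so $u'_h\geq u_h$ because $2u_h\geq u_{h+1}$. In particular, $\X^*$ has size $2^d$ and offset $u_d$.

Five nodes of level $d$ remain, with offsets $0,u_d,u_d,u_d,u_d'$. The two from $\bC$ can be given depth $3$ and the others depth $2$. So $\bC$ is long, all other items are short, and the zero costs a further $1$:
\begin{equation}\label{eq:Jstar}
J(\W^*)=\sum_{\W^*}\phi+\|\bC\|+1\ \longrightarrow\ 2^{d+1}+1\qquad(\epsilon\to0).
\end{equation}

Suppose that the claim fails along a sequence $\epsilon\to0$, for completions $\W_\epsilon$. Pass to a subsequence on which the number of free symbols is constant and their weights converge. The positive limiting weights form a multiset $\W_0$ with $J(\W_0)\geq2^{d+1}+1$.

\emph{Step 2: the free weights of $\W_0$ lie in $\{1,2,4,\dots\}$.} The known weights of $\W_0$ total $2^{d+2}+d+1$, and the free weights total $2^d-d-1$. For each free weight $x$, choose a power of two $K_x\in[x,2x]$ and give $x$ the length $d+3-\log K_x$. Put $K=\sum_xK_x$. Choose known items of total size $2d+3+\lfloor K\rfloor$ to be long, and make the other known items short. This is possible because every integer from $0$ to $2^{d+2}$ is the size of a sub-multiset of $\bC\uplus\bU$. The Kraft sum is
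\[
1-2^{-d-3}(1+\lfloor K\rfloor-K)<1 .
\]
Therefore
\[
J(\W_0)\leq2d+3-(K-\lfloor K\rfloor)+\sum_x\Big(K_x+x\log\frac{2x}{K_x}\Big).
\]
By strict convexity on $[K_x/2,K_x]$, each summand is at most $2x$, with equality only at the endpoints. So the right side is at most $2^{d+1}+1$, and equality must hold. Thus every $x$ is a power of two, and $K$ is an integer for every choice of the $K_x$. Since $K_x$ may be either $x$ or $2x$, each $x$ is an integer.

\emph{Step 3: the offsets.} Let $\sigma$ be the total weight of the free symbols of $\W_\epsilon$ that tend to zero. By Step~2, the other free symbols are items $(h,B)$ with real offsets and $\epsilon B\to0$. Together with the base they form a multiset $\X$ of size $2^d$ and offset $u_d-\sigma/\epsilon$. Let $\nu\geq0$ be the least number such that, for $0\leq h\leq d$, every $\bS\subseteq\X$ of size $2^h$ has offset $B(\bS)\in[c_h-\nu,u_h+\nu]$. Then $\epsilon\nu\to0$.

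Consider three choices for the long items, all other items being short.
\begin{itemize}
\item Take $\bC$. The long items weigh $\|\bC\|$.
\item Take $\bC$ with $(h,c_h)$ replaced by $\bS$. They weigh $\|\bC\|+\epsilon(B(\bS)-c_h)$.
\item Take $\bC$ with $(d,c_d)$ replaced by $\X\setminus\bS$ and the item $(h,u_h)$ of $\bU$. They weigh $\|\bC\|-\sigma+\epsilon(u_h-B(\bS))$.
\end{itemize}
In each case the long items have size $2^{d+1}$, so the items have Kraft sum exactly $1$. For one of these choices, the long items weigh at most $\|\bC\|-\epsilon\nu$. Lengthen the word of the extra item $(0,0)$ by one. This leaves room for the vanishing symbols, with bounded lengths and Kraft sum below $1$. Comparison with \eqref{eq:Jstar} gives
\[
0\leq J(\W_\epsilon)-J(\W^*)\leq-\epsilon\nu+\sigma\log\sigma+O(\sigma)+\sum_{\X}\phi-\sum_{\X^*}\phi .
\]
For each item, $\phi\ln2=\epsilon B+(1+o(1))\,2^{-h-1}\epsilon^2B^2$. The terms linear in $B$ contribute $-\sigma/\ln 2$ to the difference of the two sums. Also, $\sigma\log\sigma+O(\sigma)\leq0$ for small $\epsilon$. Hence
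\begin{equation}\label{eq:second}
\nu\leq\frac{\epsilon}{2\ln2}\Big[(1+o(1))\Theta(\X)-(1+o(1))\Theta(\X^*)\Big].
\end{equation}

Every offset in $\X$ is $O(1+\nu)$, so $\nu=O(\epsilon+\epsilon\nu^2)$. As $\epsilon\nu\to0$, we get $\nu=O(\epsilon)$. The offsets are therefore bounded, and they converge along a further subsequence. The limit satisfies the constraints of Lemma~\ref{lem:pascal}, and by \eqref{eq:second} it has $\Theta\geq\Theta(\X^*)$. But it has fewer than $\binom d2$ items besides the base, which is a contradiction.
\end{IEEEproof}

\begin{remark}
By compactness, the redundancies of the completions with fewer than $\binom d2-2$ free symbols are bounded away from $R_{\max,2}(\P)$. Quadratically many symbols are thus needed even to approach the bound.
\end{remark}

\section{Conclusion}\label{sec:con}
Together with \cite{MPK}, Theorem~\ref{th:closed} gives the tight upper bound for one known probability and every code alphabet. For any number of known probabilities the tight bound is the finite maximum \eqref{eq:finite}, and binary extremal sources need $\Theta(k^2)$ symbols in the worst case.

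For $k\geq2$ beyond the range of Theorem~\ref{th:closed}, we have no closed form, and we do not claim that \eqref{eq:finite} can be evaluated efficiently. We have not optimized the constant or the dependence on $D$ in Theorem~\ref{th:gen}.

\appendices

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
If $b=t$, both sides vanish. Otherwise scale so that $t=1$ and $1/D\leq b<1$. Let $h\in\{1,\dots,D-1\}$ be the number of entries equal to $b$, and let $\xi$ be the fractional part of $hb$. Put
\[
A=hb\ln\frac1b,\qquad q=\frac{\psi(G)\ln D}{1-b},\qquad
\Gamma=\frac{\gamma(G)\ln D}{b}=\max\Big\{\ln D,\ \frac{A+\xi\ln\xi}{b}\Big\}.
\]
We must show that $q\leq\frac{11}{12}\Gamma$. With $u=\|G\|=D-h(1-b)$, we have
\[
\psi(G)\ln D=u\ln(D/u)-A\leq h(1-b)-A .
\]
Applying $\ln(1/b)\geq2(1-b)/(1+b)$ twice gives
\[
q\leq h\,\frac{1-b}{1+b}\leq\frac h2\ln\frac1b=\frac A{2b}.
\]
Note that $1/\ln3<11/12$. The following cases are exhaustive.
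\begin{itemize}
\item \textbf{Case I:} $h\leq2$. If $h=1$, then $q\leq\frac12\ln D$. If $h=2$, then $D\geq3$ and $q\leq2\frac{D-1}{D+1}\leq\ln D/\ln3$, since $\frac{D+1}{D-1}\ln D$ increases with $D$.
\item \textbf{Case II:} $h\geq3$ and $hb\leq1$. Here $A+\xi\ln\xi=hb\ln h$, so $q\leq h\leq\Gamma/\ln3$.
\item \textbf{Case III:} $A\geq0.9$. Since $\xi\ln\xi\geq-1/e$, we have $\Gamma\geq0.59A/b\geq1.18\,q$.
\item \textbf{Case IV:} $h\geq3$, $hb>1$ and $A<0.9$. Then $\ln(1/b)<0.9$ and $D\geq4$, so $q\leq0.45e^{0.9}<1.11<\frac{11}{12}\ln D$.\hfill$\blacksquare$
\end{itemize}

\section{Proof of Lemma~\ref{lem:pascal}}\label{app:pascal}
For $1\leq n\leq d$, an \emph{array of order $n$} with \emph{ceilings} $z_0,\dots,z_n$ consists of finite lists $\cI_0,\dots,\cI_{n-1}$ of closed intervals, possibly single points, with two properties.
\begin{enumerate}
\item[(i)] The intervals of $\cI_h$ lie in $[0,z_h]$, and each ends at or before the start of the next.
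\item[(ii)] If $[x,y]\in\cI_h$, then $x+y$ equals $z_{h+1}$ or is an endpoint in $\cI_{h+1}$. Here $\cI_n$ is empty.
\end{enumerate}
Its \emph{value} is $\Phi=\sum_h2^{-h}\sum_{[x,y]\in\cI_h}(y-x)^2$. It is \emph{standard} if $z_h=v^h_{n-h}$ for all $h$ and $a_0,\dots,a_{n-1}$ are endpoints in $\cI_0$. The \emph{Pascal array}, whose list $\cI_h$ consists of $[v^h_j,v^h_{j+1}]$ for $0\leq j<n-h$, is standard. Let $\Phi_n^*$ be its value.

\medskip\noindent\textbf{Claim.} \emph{If each $a_j$ is large enough in terms of its predecessors, then every standard array of order $n\leq d$ with integer endpoints and $\Phi\geq\Phi_n^*$ contains the Pascal array.}
\medskip

We first deduce the lemma. The number of items of level $0$ in $\X$ is even. Sort them by offset and pair them consecutively. For each pair of offsets $x\leq y$, put $[x,y]$ in $\cI_0$ and replace the pair by the item $(1,x+y)$. Repeat at levels $1,\dots,d-1$. By the hypotheses on $\X$, this gives a standard array of order $d$ with $\#\X-1<2^d$ intervals. The identity $2x^2+2y^2=(x+y)^2+(y-x)^2$ gives $\Theta(\X)=2^{-d}u_d^2+\Phi/2$. As $\X^*$ yields the Pascal array, $\Phi\geq\Phi^*_d$.

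Now fix the lengths of the lists, and the equalities by which this array satisfies (ii) and is standard. The arrays with these data form a polytope. Its constraint matrix belongs to a finite set of integer matrices depending only on $d$, and the right sides are integer combinations of the $a_j$. By Cramer's rule, its vertices are integral if all the $a_j$ are multiples of a suitable integer depending only on $d$. We choose them so. Since $\Phi$ is convex, some vertex has $\Phi\geq\Phi_d^*$. The Claim gives $\#\X-1\geq\binom{d+1}2$, which is the assertion of the lemma.

\subsection{An Estimate for Large Ceilings}
Let $a$ be a large parameter, with implied constants independent of $a$. Consider an array of order $n$ with $z_h=a+O(1)$ and $\Phi\geq a^2\sum_{h<n}2^{-h}-O(a)$.

Let $[x_h,y_h]$ be a longest interval of $\cI_h$. The squared lengths in $\cI_h$ add up to at most $z_h(y_h-x_h)\leq z_h^2$. So the hypothesis forces every list to be nonempty, with $x_h=O(1)$ and $y_h=a+O(1)$. This interval is the last of its list, since a later one would have endpoint sum $2a+O(1)$, contrary to (ii). The other intervals thus contribute $O(1)$ to $\Phi$.

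Put $y_n=z_n$. By (ii), $x_h+y_h$ equals $y_{h+1}$ or $z_{h+1}$, so $\delta_h:=x_h+y_h-y_{h+1}\geq0$. We have $(y_h-x_h)^2=2a(y_h-x_h)-a^2+O(1)$ and $y_h-x_h=2y_h-y_{h+1}-\delta_h$. Summing over $h$ gives
\begin{equation}\label{eq:large}
\Phi=2a\Big(2y_0-2^{1-n}z_n-\sum_{h<n}2^{-h}\delta_h\Big)-a^2\sum_{h<n}2^{-h}+O(1).
\end{equation}

\subsection{Proof of the Claim}
We use induction on $n$. For $n=1$ the intervals lie in $[0,a_1]$, and $\Phi\geq a_1^2$ forces one of them to be $[0,a_1]$. Let $n\geq2$, and write $\bar z_h=v^h_{n-1-h}$, so that $z_{h+1}=z_h+\bar z_h$.

\emph{Step 1.} Take $a=a_n$, with constants depending on $a_0,\dots,a_{n-1}$. Applying \eqref{eq:large} to the given array and to the Pascal array gives
\[
0\leq\Phi-\Phi_n^*=-2a\Big(2(z_0-y_0)+\sum_{h<n}2^{-h}\delta_h\Big)+O(1).
\]
For large $a_n$, integrality forces $y_0=z_0$ and $y_{h+1}=x_h+y_h$ for all $h<n$.

Remove the last interval of each list. The remaining intervals have endpoint sums $O(1)$. By (ii), none of them is in $\cI_{n-1}$, and they form an array of order $n-1$ with ceilings $x_0,\dots,x_{n-1}$. Let $\Phi'$ be its value. Since $(y_h-x_h)^2=2x_h^2+2y_h^2-y_{h+1}^2$, telescoping gives
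\begin{equation}\label{eq:peel}
0\leq\Phi-\Phi_n^*=2\sum_{h<n}2^{-h}(x_h^2-\bar z_h^{\,2})+\Phi'-\Phi^*_{n-1}.
\end{equation}

Put $s_h=z_h-y_h\geq0$ for $h\leq n$, and $s_h=0$ for $h>n$. Put $g_h=s_h-s_{h+1}$. Then $x_h=\bar z_h+g_h$ and $s_0=s_n=0$. Since $a_{n-1}$ is an endpoint in $\cI_0$, we have $x_0\geq a_{n-1}=\bar z_0$, and so $s_1=0$ as well.

\emph{Step 2.} From now on $a=a_{n-1}$, with constants depending only on $a_0,\dots,a_{n-2}$. We have $x_h=a+g_h+O(1)$. As $x_h\geq0$,
\begin{equation}\label{eq:slope}
s_{h+1}\leq s_h+a+O(1),
\end{equation}
and hence $s_h=O(a)$. By (i) and (ii), the remaining intervals of $\cI_h$ lie in $[0,\min\{x_h,x_{h+1}\}]$. Therefore
\[
\Phi'\leq\sum_{h\leq n-2}2^{-h}x_hx_{h+1},\qquad\text{while}\qquad\Phi^*_{n-1}\geq a^2\sum_{h\leq n-2}2^{-h}-O(a).
\]
Put $S=\sum_h2^{-h}s_h$ and $T_j=\sum_h2^{-h}s_hs_{h+j}$. Substitute these bounds in \eqref{eq:peel}, and add the nonnegative term $2^{1-n}ag_{n-1}$. Using $s_0=s_1=0$ to shift indices, we get
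\begin{align*}
0&\leq\sum_{h\geq0}2^{-h}\big(5ag_h+ag_{h+1}+2g_h^2+g_hg_{h+1}\big)+O(a)\\
&=-7aS+4T_0-T_1-T_2+O(a).
\end{align*}
By \eqref{eq:slope}, $s_{h+j}^2\leq s_{h+j}(s_h+ja)+O(a)$ for $j=1,2$. Summing with weights $2^{-h}$ gives
\[
2T_0\leq T_1+2aS+O(a),\qquad4T_0\leq T_2+8aS+O(a).
\]
Add the first inequality to half of the second. Since $T_2\geq0$, this gives $4T_0-T_1-T_2\leq6aS+O(a)$. Hence $0\leq-aS+O(a)$, that is, $S=O(1)$.

\emph{Step 3.} Now $x_h=a+O(1)$, and \eqref{eq:peel} gives $\Phi'\geq\Phi^*_{n-1}-O(a)$. So \eqref{eq:large} applies to the remaining array, and also to the Pascal array of order $n-1$. The first ceiling of the remaining array is $x_0=\bar z_0$, and its last is $x_{n-1}=\bar z_{n-1}+s_{n-1}\geq\bar z_{n-1}$. Hence $\Phi'\leq\Phi^*_{n-1}+O(1)$, and \eqref{eq:peel} becomes
\[
0\leq4a\sum_h2^{-h}g_h+O(1)=-4aS+O(1).
\]
For large $a_{n-1}$, integrality forces $S=0$. Thus $[x_h,y_h]=[\bar z_h,z_h]$ is the last interval in list $h$ of the Pascal array. The remaining array is standard of order $n-1$, and $\Phi'\geq\Phi^*_{n-1}$ by \eqref{eq:peel}. The induction hypothesis completes the proof.\hfill$\blacksquare$

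\begin{thebibliography}{11}
\bibitem{Huffman} D.~A. Huffman, ``A method for the construction of minimum-redundancy codes,'' \emph{Proc. IRE}, vol.~40, pp.~1098--1101, 1952.
\bibitem{Gallager} R.~G. Gallager, ``Variations on a theme by Huffman,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~668--674, 1978.
\bibitem{Johnsen} O.~Johnsen, ``On the redundancy of binary Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, pp.~220--222, 1980.
\bibitem{CD89} R.~M. Capocelli and A.~De~Santis, ``Tight upper bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, pp.~1084--1091, 1989.
\bibitem{Manstetten} D.~Manstetten, ``Tight bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, pp.~144--151, 1992.
\bibitem{CD91} R.~M. Capocelli and A.~De~Santis, ``New bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, pp.~1095--1104, 1991.
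\bibitem{Yeung} R.~W. Yeung, ``Local redundancy and progressive bounds on the redundancy of a Huffman code,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, pp.~687--691, 1991.
\bibitem{CDary} R.~M. Capocelli and A.~De~Santis, ``A note on $D$-ary Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, pp.~174--179, 1991.
\bibitem{YY} C.~Ye and R.~W. Yeung, ``A simple upper bound on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, pp.~2132--2138, 2002.
\bibitem{MPK} S.~Mohajer, P.~Pakzad, and A.~Kakhbod, ``Tight bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp.~6737--6746, 2012; arXiv:cs/0508039.
\bibitem{Blanes} I.~Blanes, M.~Hern\'andez-Cabronero, J.~Serra-Sagrist\`a, and M.~W. Marcellin, ``Lower bounds on the redundancy of Huffman codes with known and unknown probabilities,'' arXiv:1809.05454, 2018.
\end{thebibliography}

\end{document}
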